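# A no-go theorem for Hadamard states on topology-changing spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morse spacetimes are the standard models of topology change without closed timelike curves. Sorkin conjectured that quantum fields on a Morse spacetime are singular if and only if the spacetime is causally discontinuous. This paper decides the conjecture for the Klein–Gordon field, with the Hadamard condition as the criterion of regularity. The main difficulty is that the field equation does not determine the evolution through a critical point. We avoid it by comparing the states before and after the transition only on the domain of dependence of the punctured critical level. Our main result is that a Morse spacetime admits a Hadamard state if and only if its Morse function has no saddle. This holds in every dimension and for every index, Hessian, auxiliary Riemannian metric, mass and curvature coupling. Causal discontinuity is therefore always singular, as conjectured, but so is every causally continuous saddle.

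**Keywords:** quantum field theory on curved spacetimes, Hadamard states, topology change, Morse spacetimes, Lorentzian bordisms

**MSC 2020:** 81T20, 53C50, 58J47, 83C47

## 1 Introduction and summary

Whether the topology of space can change is one of the oldest questions in quantum gravity. By Geroch's theorem [Ge], a compact time-oriented Lorentzian bordism between different spatial topologies contains closed timelike curves. Causality can be retained if the metric is allowed to vanish at isolated points. The standard construction [Yo, So, LS] starts from a Riemannian metric $h$, a Morse function $f$ and a constant $\zeta>1$, and sets
$$g=|df|_h^2\,h-\zeta\,df\otimes df. \tag{1.1}$$
This metric is Lorentzian away from the critical points of $f$, and the resulting spacetime is called a *Morse spacetime*.

It is much less clear whether quantum fields can propagate on such spacetimes. Anderson and DeWitt [AD] found an infinite burst of energy on the two-dimensional trousers. Other propagation rules and states gave the same outcome [MCD, BDJS], while Krasnikov [Kr] argued that it depends on the choice of Fock space. Sorkin attributed the burst to a failure of causal continuity in the sense of [HS]. He conjectured that quantum fields on a Morse spacetime are singular precisely when it is causally discontinuous, see [So, Do] and [GH, Conjecture 1].

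The causal side of this proposal has been studied in detail. In dimension $m$, critical points of index $1$ or $m-1$ always cause causal discontinuity [DGS]. The other indices are compatible with causal continuity for nearly isotropic Hessians [BDGSS, GH], though not in general [DJ]. The quantum side has remained open. To the best of our knowledge, the available computations for saddles are two-dimensional and concern particular states. Dowker [Do] singled out the four-dimensional index-two point, which was conjectured to be regular, as the key case. Janssen [Ja] studied field algebras on topology-changing spacetimes and left the existence of reasonable states as an open problem.

We decide the conjecture for the Klein–Gordon field. As in the chronology protection theorem of Kay, Radzikowski and Wald [KRW], regularity will mean the Hadamard condition [KW, Ra, FV]. We prove in Theorem 5.3 that
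$$M\text{ admits a Hadamard state}\iff f\text{ has no saddle}\iff M\text{ is globally hyperbolic}.$$

The idea of the proof is as follows. The critical level, with the critical points removed, is a partial Cauchy surface for both the earlier and the later region. Correlations near it can thus be computed from either side. Let $u$ be a null coordinate across a light ray leaving the saddle, and $v$ one across a light ray entering it. Comparing the two computations gives a state-independent identity for the commutator. It relates signals that pass just after the saddle ($u,v>0$) to signals that pass just before it ($u,v<0$). At a regular point the arrival time $u$ depends smoothly on $v$. At a saddle we find two rays for which it has a kink, and we show that the kink violates the identity.

Several ingredients have precedents. Positive frequency is used to relate the two sides of a horizon in [Un, FH, KW]. Singular ray-tracing maps are a familiar mechanism of particle creation at naked singularities [FP, MH]. Constraints on the support of a commutator from a spectrum condition go back to the Jost–Lehmann–Dyson representation [Dy].

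The paper is organized as follows. Section 2 fixes the definitions. Section 3 studies the causal geometry of an arbitrary saddle by means of one differential inequality, Lemma 3.2. Section 4 shows that the commutator between the two rays has a non-zero scaling limit. Section 5 derives the identity and proves the theorem, and Section 6 discusses its consequences and scope. Appendix A constructs geometric optics solutions uniformly up to the saddle, and Appendix B contains a lemma on entire functions.

## 2 Preliminaries on Morse spacetimes and Hadamard states

We refer to [ON] for Lorentzian geometry and to [BGP] for Green operators. The letter $C$ denotes positive constants which may change from line to line.

**Definition 2.1.** Let $W$ be a compact manifold of dimension $m\geq2$ with a Riemannian metric $h$, and let $\zeta>1$. Let $f:W\to[t_0,t_1]$ be a Morse function with $\partial W=f^{-1}\{t_0,t_1\}$ and no critical points on $\partial W$. The associated *Morse spacetime* $M$ is the interior of $W$ with the critical points removed. It carries the metric (1.1) and the time orientation in which $f$ increases. A *saddle* is a critical point whose index is neither $0$ nor $m$.

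We consider the operator $P=\Box_g-V$ with $V=c_1+c_2\,\mathrm{Scal}_g$, for arbitrary $c_1,c_2\in\mathbb R$. On a globally hyperbolic open set $O$ it has Green operators $E^{\rm ret}$ and $E^{\rm adv}$. We write $E(j,j')=\int j\,(E^{\rm ret}-E^{\rm adv})j'$.

**Definition 2.2.**

(a) A *Hadamard two-point function* on $O$ is a distributional bisolution $\omega$ such that
$$\|j\|^2:=\omega(\bar j,j)\geq0,\qquad \omega(j,j')-\omega(j',j)=iE(j,j'),\qquad \mathrm{WF}(\omega)\subseteq\mathcal N^+\times\mathcal N^-.$$
Here $\mathcal N^\pm$ are the non-zero null covectors of positive and negative frequency.

(b) A *Hadamard state on $M$* is a family of Hadamard two-point functions, one on each causally convex globally hyperbolic open subset of $M$, which is compatible with restriction.

We need only one consequence of the wavefront condition. If $d\varphi$ is null and non-zero and $\varphi$ increases towards the future, then
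$$\|j\,e^{ik\varphi}\|=O(k^{-\infty})\quad\text{as }k\to+\infty, \tag{2.1}$$
for every test function $j$ supported in the domain of $\varphi$.

**Remark 2.3.** Definition 2.2 prescribes no boundary condition at the critical points, and it does not require the state to be pure or quasi-free. It asks that the theory be the usual one in each globally hyperbolic part of $M$. This strengthens Kay's F-locality [Ka], which concerns small neighborhoods, in the manner of [Ja]. Our no-go theorem uses only two such parts.

## 3 The causal geometry of a saddle

In this section we find two light rays at a saddle and control the causal curves between them. Fix a saddle and normalize $f$ to vanish there. Write $\Sigma_t=f^{-1}(t)\cap M$, and choose $t_*>0$ small enough that $0$ is the only critical value in $[-t_*,t_*]\subset(t_0,t_1)$. The domains of dependence
$$O_\pm=D(\Sigma_{\pm t_*}),\qquad O_0=D(\Sigma_0)$$
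are open, causally convex and globally hyperbolic [ON, Chapter 14]. Inextendible causal curves can end only at critical points or on $\partial W$. Hence $O_\pm$ contains $\{0\leq\pm f\leq t_*\}\cap M$, and $O_0\subseteq O_+\cap O_-$.

The Morse lemma provides coordinates $x$, with $r=|x|$, in which
$$f=\tfrac12\,x\cdot Ax,\qquad h_{ij}=\delta_{ij}+O(r),$$
for a symmetric invertible matrix $A$. The functions $r^{-2}g_{ij}$ and $r^4V$ are smooth in $(r,x/r)$ up to $r=0$. Let $g^\lambda$ and $P^\lambda$ be the pullbacks of $\lambda^{-4}g$ and $\lambda^4P$ under $x\mapsto\lambda x$. As $\lambda\to0$ they converge smoothly on $\mathbb R^m\setminus\{0\}$ to homogeneous limits $g^0$ and $P^0$, which we call the *model*.

For small $\eta_0>0$, the function $T=f+\eta_0r^2$ is temporal near the saddle and comparable to $r^2$ on $\{f\geq0\}$. Therefore
$$r(x')\leq C\,r(x)\quad\text{for }x\text{ near the saddle and }x'\in J^-(x)\cap\{f\geq0\}. \tag{3.1}$$

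**Construction 3.1.** Let $-a<0<b$ be the negative and the positive eigenvalue of $A$ closest to zero. Reversing time if necessary, we assume $b\geq a$. Let $\Pi$ be a plane spanned by corresponding eigenvectors. Let $y_1,\dots,y_{m-2}$ be orthonormal eigencoordinates on $\Pi^\perp$, with eigenvalues $a_i$.

On $\Pi$, let $N$ be $\zeta^{-1/2}A$ followed by a rotation through the angle $\arccos\zeta^{-1/2}$. Then
$$|Nx|^2=Nx\cdot Ax=\zeta^{-1}|Ax|^2, \tag{3.2}$$
so $Nx$ is a future-directed null vector field of the model. Since $\operatorname{tr}N=(b-a)/\zeta$ and $\det N=-ab/\zeta$, the eigenvalues of $N$ satisfy $\mu_-<0<\mu_+$. We write
$$\mu_\pm=\nu\pm\delta,\qquad \kappa_\pm=\frac{2\delta}{|\mu_\pm|},\qquad \delta_i=\sqrt{\delta^2+\zeta^{-1}(a_i+a)(a_i-b)}\ \geq\delta .$$
Note that $\kappa_+^{-1}+\kappa_-^{-1}=1$ and $\kappa_+\leq2\leq\kappa_-$.

Let $e_\pm$ be unit eigenvectors of $N$, and put
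$$u_0=2\,e_-\cdot(A-\mu_+)e_+,\qquad v_0=2\,e_+\cdot(A-\mu_-)e_- .$$
Equation (3.2) and its polarization give the first two of the identities
$$e_\pm\cdot Ae_\pm=\mu_\pm,\qquad \kappa_+u_0=\kappa_-v_0,\qquad u_0-v_0=-4\delta\,e_+\cdot e_- , \tag{3.3}$$
and the third is immediate. The vector $(A-\mu_+)e_+$ is non-zero and orthogonal to $e_+$, so $u_0\neq0$. We choose the sign of $e_-$ such that $u_0,v_0>0$. Then $e_+\cdot e_-\leq0$.

We use coordinates $x=\rho_+e_++\rho_-e_-+y$, and $\theta_\pm=(\rho_\mp,y)/\rho_\pm$ on $\{\rho_\pm>0\}$. The null curve
$$\Gamma:\ t\longmapsto e^{\mu_+t}e_++e^{\mu_-t}e_-$$
comes in along the ray through $e_-$, passes the saddle and leaves along the ray through $e_+$. ∎

Linear null vector fields in a plane of eigenvectors appear in [GH, DJ]. For the example of [DJ], our two rays are those on which causal continuity is shown to fail. The next lemma applies to every saddle.

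We parametrize future-directed causal curves of the model such that $|\dot x|^2=\dot x\cdot Ax$. Then $\zeta^{-1}|Ax|^2\leq|\dot x|^2\leq|Ax|^2$. With $p_\pm=\max(e_\pm\cdot x,0)$, define
$$Q=x\cdot(A-\nu)x,\qquad R=\frac{x\cdot Ax}{r^2},\qquad U=Q-\delta\,(p_+^2-p_-^2).$$

**Lemma 3.2.** *Along every future-directed causal curve of the model,*
$$\dot Q-2\nu Q\ \geq\ |\dot x-\nu x|^2+\delta^2r^2. \tag{3.4}$$
*Consequently $\dot R\geq(R-\mu_-)(\mu_+-R)$ and $\dot U\geq2\nu U$.*

*Proof.* The choice of $a$ and $b$ gives $(A+a)(A-b)\geq0$, that is, $\zeta^{-1}A^2\geq2\nu A-\mu_+\mu_-$. Hence
$$\tfrac{d}{dt}(x\cdot Ax)=2|\dot x|^2\geq|\dot x|^2+2\nu\,x\cdot Ax-\mu_+\mu_-r^2,$$
which rearranges to (3.4). Since $Q=(R-\nu)r^2$, we obtain
$$r^2\dot R=\dot Q-2\nu Q-2(R-\nu)\,x\cdot(\dot x-\nu x)\geq\big(\delta^2-(R-\nu)^2\big)r^2 .$$
The function $\Theta=p_+^2-p_-^2$ is $C^1$ and homogeneous of degree two, and $|\nabla\Theta|\leq2r$. The bound is clear if $p_+$ or $p_-$ vanishes. Otherwise $|p_+e_+-p_-e_-|^2=(1-(e_+\cdot e_-)^2)\,|x-y|^2\leq r^2$. Thus $\delta|\dot\Theta-2\nu\Theta|\leq2\delta r|\dot x-\nu x|$, which is at most the right-hand side of (3.4). ∎

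We next introduce null coordinates and progressing waves [Fr] for the true metric, on the cones
$$\mathcal C_\pm=\{0<\rho_\pm\leq r_0,\ |\theta_\pm|\leq\varepsilon\}\subset\{\pm f>0\}.$$
A *symbol of degree $d$* is a function $\rho_\pm^d\,(s^0(\theta_\pm)+s^1)$, where $s^0$ is smooth and each derivative of $s^1$ in $(\log\rho_\pm,\theta_\pm)$, including $s^1$ itself, is bounded by a positive power of $\rho_\pm$. Its *leading part* $\rho_\pm^ds^0$ is defined on the infinite cone $\mathcal C_\pm^0=\{|\theta_\pm|\leq\varepsilon\}$ and is marked by a superscript $0$. The following is proved in Appendix A.

**Proposition 3.3.** *For small $\varepsilon$, and then small $r_0$, there are real symbols $\varphi_\pm$ of degree $\kappa_\pm$ and $b_{\pm,k}$ of degree $\beta_\pm-k\kappa_\pm$, for some $\beta_\pm\in\mathbb R$ and all $k\geq0$, with the following properties.*

*(a) The covector $d\varphi_\pm$ is null and non-zero, and $\varphi_\pm$ increases towards the future.*

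*(b) We have $b^0_{\pm,0}>0$. For all $K\in\mathbb N$ and $F\in C^\infty(\mathbb R)$,*
$$w_\pm[F]:=\sum_{k=0}^Kb_{\pm,k}\,F^{(K-k)}(\varphi_\pm)\quad\text{satisfies}\quad Pw_\pm[F]=(Pb_{\pm,K})\,F(\varphi_\pm).$$

*(c) The leading parts satisfy (a) and (b) for the model, and they extend along the null generators to a neighborhood of $\Gamma\cap\{\pm f\geq0\}$. The functions $\varphi_\pm^0$ do not depend on $\varepsilon$, and*
$$\begin{aligned}\varphi^0_+&=u_0\,\rho_+^{\kappa_+-1}\rho_-+\rho_+^{\kappa_+-2}\textstyle\sum_i(a_i-\nu+\delta_i)\,y_i^2+O(|y|^4),\\ \varphi^0_-&=v_0\,\rho_-^{\kappa_--1}\rho_++\rho_-^{\kappa_--2}\textstyle\sum_i(a_i-\nu-\delta_i)\,y_i^2+O(|y|^4).\end{aligned} \tag{3.5}$$
*As $\rho_\pm\to\infty$, the generators of their level sets stay in $\mathcal C^0_\pm$ and satisfy $\theta_\pm=O(\rho_\pm^{-\kappa_\pm})$.*

**Lemma 3.4.** *For small $\varepsilon$ and $r_0$ there are $\eta,C>0$ such that the following holds whenever $x_1\in\mathcal C_+$ and $\varphi_+(x_1)\leq u$.*

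*(a) Suppose that $|\theta_+(x_1)|\geq\varepsilon/2$ and $u\leq\eta\,r(x_1)^{\kappa_+}$. Then every past-inextendible causal curve from $x_1$ meets $\Sigma_0$, at a point where $U<0$. Until then it satisfies $r(x_1)/C\leq r\leq C\,r(x_1)$.*

*(b) Suppose that $\rho_+(x_1)\leq r_0/C$. Every point of $\Sigma_0\cap J^-(x_1)$ satisfies $u\geq-Cr^{\kappa_+}$, and at least one of $U<0$ and $u\geq r^{\kappa_+}/C$. If $u<0$, then $x_1\in O_0$.*

*The same holds in the model, with $r_0=\infty$. The time-reversed statements hold with $(\varphi_+,u,U,\kappa_+)$ replaced by $(-\varphi_-,-v,-U,\kappa_-)$.*

*Proof.* On $\{\rho_+=1\}$ we have $p_-\leq|\rho_-|$, because $e_+\cdot e_-\leq0$. Equations (3.3) and (3.5) then give
$$\varphi_+^0-U=\textstyle\sum_i\delta_iy_i^2+O(\rho_-^2+|y|^4),\qquad |\rho_-|\leq C(|\varphi_+^0|+|y|^2).$$
For small $\varepsilon$ it follows that $U<0$ wherever $\varphi_+^0\leq0$ and $0<|\theta_+|\leq\varepsilon$. By compactness, the hypotheses of (a) imply $U(x_1)\leq-2\eta\,r(x_1)^2$ if $\eta$ and $r_0$ are small.

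Choose $\zeta'>\zeta$ close to $\zeta$, and denote the associated quantities by primes. For small $r_0$, all $g$-causal curves in $\{r\leq Cr_0\}$ are causal for the model with parameter $\zeta'$. At $x_1$ we have $U'\leq-\eta r^2$, and hence $R\leq\mu'_+-\eta$. By Lemma 3.2, $R$ decreases towards the past at a rate of at least $|\mu'_-|\eta$ as long as $R\geq0$. The curve thus reaches $\Sigma_0=\{R=0\}$ in bounded parameter time. During this time $r$ changes by a bounded factor, since $|\dot x|\leq|Ax|$. At the endpoint Lemma 3.2 gives $U'\leq-r^2/C$, with $C$ independent of $\zeta'$. So $U<0$ there if $\zeta'$ is close enough to $\zeta$. This proves (a).

For (b), follow a causal curve from $x_1$ towards the past. By (3.1), it can leave $\mathcal C_+$ only through $\{|\theta_+|=\varepsilon\}$. At the first exit point $x_2$ we have $\varphi_+(x_2)\leq u$. If $u\leq\eta\,r(x_2)^{\kappa_+}$, apply (a) at $x_2$ and use $\varphi_+\geq-Cr^{\kappa_+}$. Otherwise (3.1) gives $u\geq r^{\kappa_+}/C$ wherever the curve meets $\Sigma_0$. Finally, a curve which never leaves $\mathcal C_+$ tends to the saddle. Then $\varphi_+\to0$ along it, which forces $u\geq0$. ∎

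In the model we define
$$S_+(u)=\{f\geq0\}\cap J^-\big(\mathcal C^0_+\cap\{\varphi_+^0\leq u\}\big),\qquad S_-(v)=\{f\leq0\}\cap J^+\big(\mathcal C^0_-\cap\{\varphi_-^0\geq v\}\big).$$

**Lemma 3.5.** *The relations $x\in S_+(u)$ and $x\in S_-(v)$ are closed. Suppose that a causal curve of the model runs from $\mathcal C^0_-\cap\{\varphi^0_-\geq v\}$ to $\mathcal C^0_+\cap\{\varphi_+^0\leq u\}$.*

*(a) If $(u,v)=(u_0,v_0)$, then the curve is a segment of $\Gamma$.*

*(b) If $\kappa_+=\kappa_-$, then $u\geq v$, and the inequality is strict when $u<0$.*

*Proof.* A curve witnessing $x\in S_+(u)$ can be stopped at its last entry into $\mathcal C_+^0$. By Lemma 3.4(a), this point stays in a compact set when $(x,u)$ does. Closedness now follows from the limit curve theorem, and likewise for $S_-$.

Extend the given curve at both ends by generators, on which $\varphi_+^0=u'\leq u$ and $\varphi_-^0=v'\geq v$. Along these, $\dot\rho_\pm=\rho_\pm(\mu_\pm+O(|\theta_\pm|))$. By Proposition 3.3(c), after a shift of the parameter there is $p>0$ such that
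$$X:=e^{-\nu t}x=X_0+Z,\qquad X_0=e^{\delta t}e_++p\,e^{-\delta t}e_-,\qquad Z=O(e^{-\delta|t|}).$$
Inequality (3.4) reads $\frac d{dt}Q(X)\geq|\dot X|^2+\delta^2|X|^2$. Since $\ddot X_0=\delta^2X_0$, this is equivalent to
$$\frac{d}{dt}\Big(Q(X)-\dot X_0\cdot(X_0+2Z)\Big)\geq|\dot Z|^2+\delta^2|Z|^2 .$$
As $t\to\pm\infty$, we have $\dot X_0\cdot(X_0+2Z)=\pm\delta|X|^2\mp2\delta p\,e_+\cdot e_-+o(1)$. By (3.5),
$$x\cdot(A-\mu_\pm)x=\rho_\pm^{2-\kappa_\pm}\varphi_\pm^0+O(\rho_\pm^2|\theta_\pm|^2).$$
Hence $Q(X)-\delta|X|^2\to u'$ as $t\to+\infty$, and $Q(X)+\delta|X|^2\to p^{2-\kappa_-}v'$ as $t\to-\infty$. Integrating and using (3.3), we find
$$u\ \geq\ p^{2-\kappa_-}v+(u_0-v_0)\,p+\int_{\mathbb R}\big(|\dot Z|^2+\delta^2|Z|^2\big)\,dt . \tag{3.6}$$

If $\kappa_+=\kappa_-=2$, then $u_0=v_0$ and (3.6) gives $u\geq v$. Equality forces $Z=0$ and $u=u'=u_0p>0$. This proves (b), and also (a) in this case.

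If $\kappa_->2$, the function $p\mapsto p^{2-\kappa_-}v_0+(u_0-v_0)p$ is strictly convex. By (3.3) it has its minimum $u_0$ at $p=1$. So $(u,v)=(u_0,v_0)$ forces $p=1$ and $Z=0$. ∎

## 4 The commutator across a saddle

This section is purely classical. We show that the commutator between the two rays has a non-zero scaling limit.

For large $L$, all $\lambda\in[0,1]$, and all smooth $\psi$ on $\{f\geq0\}\setminus\{0\}$ which vanish outside a ball in the domain of $P^\lambda$, we have
$$\int_{\Sigma_0}r^{2L}\big(|\psi|^2+r^2|\nabla\psi|^2\big)\frac{dS_{\rm Eucl}}{r^{m-1}}\ \leq\ C\int_{f\geq0}r^{2L}\,|r^4P^\lambda\psi|^2\,\frac{dx}{r^m}. \tag{4.1}$$
This is the usual energy estimate for the metric $r^{-4}g^\lambda$, which is uniformly bounded and non-degenerate in the coordinates $(\log r,x/r)$. One uses the temporal function $\log T$ and the weight $T^L$, and integrates over $\{f\geq0,\ T\geq T_0\}$. The flux through $\{T=T_0\}$ has the favorable sign, so one may discard it and let $T_0\to0$.

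We fix such an $L$, and an integer $K>m$ with $K\kappa_\pm>L+\beta_\pm+1$. We may assume that $|\varphi_\pm|<\frac12$ on $\mathcal C_\pm$.

**Construction 4.1.** Let $\chi_\pm$ be a smooth function of $\theta_\pm$ which equals $1$ for $|\theta_\pm|\leq\varepsilon/2$ and is supported in $\{|\theta_\pm|<\varepsilon\}$. Let $\vartheta_\pm$ be a smooth function of $\rho_\pm$ which equals $1$ near $0$ and vanishes for $\rho_\pm\geq r_0/C$, with $C$ from Lemma 3.4. For $F,G\in C^\infty(\mathbb R)$ put
$$j_\pm[F]=\chi_\pm\,[P,\vartheta_\pm]\,w_\pm[F],\qquad \psi_+[F]=E^{\rm adv}j_+[F],\qquad\psi_-[G]=E^{\rm ret}j_-[G].$$
The sources $j_\pm[F]$ are supported in fixed compact subsets of $O_\pm$, and the Green operators are those of $O_\pm$.

Suppose that $\operatorname{supp}F\subset(-\infty,0)$ or $\operatorname{supp}G\subset(0,\infty)$. By Lemma 3.4(b), one of the two sources is then supported in $O_0$, so both lie in $O_-$ or both lie in $O_+$. Green's formula gives
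$$\mathcal E(F,G):=E\big(j_+[F],j_-[G]\big)=\sigma\big(\psi_+[F],\psi_-[G]\big),\qquad \sigma(\psi,\psi')=\int_{\Sigma_0}(\psi'\partial_n\psi-\psi\,\partial_n\psi')\,dS,$$
where $\partial_n$ is the future unit normal. Thus $\mathcal E$ is a distribution on $\{u<0\}\cup\{v>0\}\subset\mathbb R^2$.

The function $U$ cannot be both positive and negative at one point. Hence, by Lemma 3.4(b) and its time reverse, a point of $\Sigma_0$ contributes to $\mathcal E$ at $(u,v)$ only if
$$\begin{aligned}&u,v>0\ \text{ and }\ v^{1/\kappa_-}/C\leq r\leq Cu^{1/\kappa_+},\quad\text{or}\\ &u,v<0\ \text{ and }\ |u|^{1/\kappa_+}/C\leq r\leq C|v|^{1/\kappa_-}.\end{aligned} \tag{4.2}$$
The same restriction holds for $S_+(u)\cap S_-(v)$ in the model. ∎

We write $F_\lambda(u)=F(\lambda^{-\kappa_+}u)$ and $G_\lambda(v)=G(\lambda^{-\kappa_-}v)$, and set $\beta=2(m-2)+\sum_\pm(\beta_\pm-K\kappa_\pm)$.

**Proposition 4.2.** *If $F$ and $G$ are compactly supported in the same open half-line $\mathbb R_{>0}$ or $\mathbb R_{<0}$, then the limit*
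$$\mathcal E^0(F,G)=\lim_{\lambda\to0}\lambda^{-\beta}\mathcal E(F_\lambda,G_\lambda) \tag{4.3}$$
*exists. It is supported where $S_+(u)\cap S_-(v)\neq\emptyset$. If both supports lie in $[\frac12,2]$, or both in $[-2,-\frac12]$, then for all $\lambda,\lambda'>0$*
$$|\mathcal E(F_\lambda,G_{\lambda'})|\leq C\lambda^\beta\Big(\frac\lambda{\lambda'}+\frac{\lambda'}\lambda\Big)^C\|F\|_{C^{K+1}}\|G\|_{C^{K+1}} . \tag{4.4}$$

*Proof.* We treat $\psi_+$ and drop the subscript. The sources in (4.4) vanish for $\lambda>1$, so let $\lambda\leq1$. Put $\psi^\lambda(x)=\lambda^{K\kappa_+-\beta_+}\psi[F_\lambda](\lambda x)$. Rescale $\varphi$, $b_k$ and $\vartheta$ according to their degrees, and let $w^\lambda$ be the resulting progressing wave.

The function $\chi\vartheta^\lambda w^\lambda[F]$ is compactly supported in $\{f>0\}$. Applying $P^\lambda$ to it shows that, near $\Sigma_0$,
$$\psi^\lambda=-E^{\rm adv}_\lambda(Y_1^\lambda+Y_2^\lambda),\qquad Y_1^\lambda=\chi\vartheta^\lambda(P^\lambda b^\lambda_K)F(\varphi^\lambda),\qquad Y_2^\lambda=[P^\lambda,\chi]\big(\vartheta^\lambda w^\lambda[F]\big).$$
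Both sources are supported in $\{r\geq1/C\}$ and converge in $C^\infty_{\rm loc}$ as $\lambda\to0$.

We have $r^4Y^\lambda_1=O(r^{\beta_+-K\kappa_+})$. By the choice of $K$, its norm on the right-hand side of (4.1) is uniformly bounded, with uniformly small tails. The source $Y_2^\lambda$ grows at most polynomially and is supported in $\{|\theta|\geq\varepsilon/2\}$. By Lemma 3.4(a), only its part in $\{r\leq C(1+\varrho)\}$ affects $\Sigma_0\cap\{r\leq2\varrho\}$.

Hence (4.1) bounds the energy norm of $\psi^\lambda$ on $\Sigma_0\cap\{\varrho\leq r\leq2\varrho\}$ by $C(\varrho+\varrho^{-1})^C\|F\|_{C^{K+1}}$. Together with (4.2) and the same bound for $\psi_-$, this gives (4.4).

For compactly supported sources, solutions depend continuously on the coefficients of the operator. Since the tails are uniformly small, the Cauchy data of $\psi^\lambda_\pm$ converge in the local energy norm. Their limits $\psi_+^0[F]$ and $\psi^0_-[G]$ are supported in $S_+(\max\operatorname{supp}F)$ and $S_-(\min\operatorname{supp}G)$. By (4.2) the integral $\sigma$ extends over a fixed compact set. So (4.3) holds with $\mathcal E^0(F,G)=\sigma^0(\psi^0_+[F],\psi^0_-[G])$, where $\sigma^0$ is the pairing of the model. The support statement follows from the closedness in Lemma 3.5. ∎

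**Proposition 4.3.** *The distribution $\mathcal E^0$ does not vanish near $(u_0,v_0)$.*

*Proof.* For $F,G\in C_c^\infty(\mathbb R)$ and large $n$, put
$$F^n(u)=n^{-K}F(n(u-u_0)),\qquad G^n(v)=n^{-K}G(n(v-v_0)).$$
Using the extensions in Proposition 3.3(c), modify $\chi_\pm$ on a compact set to obtain cutoffs $\tilde\chi_\pm$ which equal $1$ near $\Gamma\cap\{\pm f\geq0\}$. On $\Sigma_0$ we then have
$$\psi^0_+[F^n]=\tilde\chi_+w^0_+[F^n]-E^{\rm adv}\big(\tilde\chi_+P^0w_+^0[F^n]\big)-E^{\rm adv}\big([P^0,\tilde\chi_+]w^0_+[F^n]\big),$$
and similarly for $\psi_-^0[G^n]$. All three terms are supported in $S_+(u_0+C/n)$. The second is $O(n^{-K})$ in the local energy norm, by (4.1).

For large $n$, the support of the third term does not meet $S_-(v_0-C/n)$. Otherwise there would be causal curves from $S_-(v_0-C/n)\cap\Sigma_0$ to $\operatorname{supp}d\tilde\chi_+\cap S_+(u_0+C/n)$. They stay in a compact set by (4.2) and Lemma 3.4(a). A limit curve would contradict Lemma 3.5(a), because $\Gamma\cap\{f\geq0\}$ avoids $\operatorname{supp}d\tilde\chi_+$. Therefore
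$$\mathcal E^0(F^n,G^n)=\sigma^0\big(\tilde\chi_+w^0_+[F^n],\ \tilde\chi_-w_-^0[G^n]\big)+O(n^{1-K}).$$
By the same argument, the support of the integrand shrinks to the point $\Gamma\cap\Sigma_0$.

Near this point, $s=\varphi_-^0-v_0$ and $y$ are coordinates on $\Sigma_0$. Along $\Gamma$ we have $\rho_+^{\kappa_+-2}=\rho_-^{\kappa_--2}=e^{-2\nu t}$, and hence $d\varphi_+^0=d\varphi_-^0$ by (3.3) and (3.5). It follows that
$$\varphi_+^0-u_0=s+q(y)+O(s^2+|s||y|^2+|y|^4),$$
where $q$ is a positive multiple of the positive definite form $\sum_i\delta_iy_i^2$. Rescaling $s$ by $n^{-1}$ and $y$ by $n^{-1/2}$, and integrating by parts, we obtain
$$\lim_{n\to\infty}n^{(m-2)/2}\,\mathcal E^0(F^n,G^n)=c\int G(s)\,\frac{d^{2K+1}}{ds^{2K+1}}\Big(\int_{\mathbb R^{m-2}}F(s+q(y))\,dy\Big)\,ds .$$
Here $c\neq0$, because $b^0_{\pm,0}>0$ and $\partial_n\varphi^0_\pm\neq0$. For $m=2$ there is no integral over $y$.

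Take $F\geq0$ with $F\neq0$. The inner integral is then non-zero but vanishes for large $s$, so it is not a polynomial. Hence the limit is non-zero for a suitable $G$. ∎

## 5 The no-go theorem

We now derive the identity which a Hadamard state imposes on $\mathcal E^0$, and show that it fails.

By (4.4), a dyadic decomposition and dominated convergence, $\mathcal E$, $\mathcal E^0$ and (4.3) extend on each of the two quadrants to Schwartz functions which vanish to infinite order at $0$. We write $\langle\mathcal E^0,\cdot\rangle$ for the sum of the two contributions.

**Lemma 5.1.** *Suppose that $\omega_\pm$ are Hadamard two-point functions on $O_\pm$ which agree on $O_0$. Let $\Phi,\Psi$ be Schwartz functions which vanish to infinite order at $0$ and extend to bounded holomorphic functions on the upper half-plane. If $\Phi$ is real on $(0,\infty)$ and $\Psi$ is real on $(-\infty,0)$, then*
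$$\big\langle\mathcal E^0,\ \operatorname{Im}\big(\Phi(u)\Psi(v)\big)\big\rangle=0. \tag{5.1}$$

*Proof.* We have $\Phi(u)=\int_0^\infty\tilde\Phi(k)e^{iku}dk$, where $\tilde\Phi$ is a Schwartz function vanishing to infinite order at $0$. Hence (2.1) gives $\|j_+[\Phi_\lambda]\|=O(\lambda^\infty)$. Likewise $\|j_-[\Psi_\lambda]\|=O(\lambda^\infty)$.

For a real test function $j'$, the Cauchy–Schwarz inequality applied to $\operatorname{Im}\omega(j',j)$ gives
$$\big|\,2\operatorname{Re}\omega(j',\operatorname{Im}j)+E(j',\operatorname{Re}j)\,\big|\leq2\|j'\|\,\|j\|. \tag{5.2}$$

Fix $\lambda$. The function $\operatorname{Im}\Phi_\lambda$ is supported in $(-\infty,0]$, and $\operatorname{Im}\Psi_\lambda$ in $[0,\infty)$. Cut them off smoothly at distance $1/n$ from $0$, and call the results $F^n$ and $G^n$. Then $j_+[F^n]$ and $j_-[G^n]$ are supported in $O_0$, where the two norms agree. They converge to $j_+[\operatorname{Im}\Phi_\lambda]$ in $C_c^\infty(O_+)$ and to $j_-[\operatorname{Im}\Psi_\lambda]$ in $C_c^\infty(O_-)$. The norms of these limits are $O(\lambda^{-C})$.

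The number $c_n=2\operatorname{Re}\omega_\pm(j_+[F^n],j_-[G^n])$ is the same for both signs. Apply (5.2) in $O_+$ to $(j',j)=(j_-[G^n],j_+[\Phi_\lambda])$, and in $O_-$ to $(j',j)=(j_+[F^n],j_-[\Psi_\lambda])$. This gives
$$\limsup_{n\to\infty}\big|c_n-\mathcal E(\operatorname{Re}\Phi_\lambda,G^n)\big|=O(\lambda^\infty),\qquad\limsup_{n\to\infty}\big|c_n+\mathcal E(F^n,\operatorname{Re}\Psi_\lambda)\big|=O(\lambda^\infty).$$
By (4.2), the first value of $\mathcal E$ involves only the positive quadrant and the second only the negative one. Eliminating $c_n$ and letting $n\to\infty$, we find $\langle\mathcal E,\operatorname{Im}(\Phi_\lambda\Psi_\lambda)\rangle=O(\lambda^\infty)$. Now multiply by $\lambda^{-\beta}$ and let $\lambda\to0$. ∎

**Theorem 5.2.** *At any saddle of a Morse spacetime, there are no Hadamard two-point functions on $O_+$ and $O_-$ which agree on $O_0$.*

*Proof.* By (4.3) we have $\mathcal E^0(F_\lambda,G_\lambda)=\lambda^\beta\mathcal E^0(F,G)$. On the two quadrants substitute $u=\pm e^{\kappa_+\xi}$ and $v=\pm e^{\kappa_-\xi'}$. Homogeneity means that
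$$\mathcal E^0(F,G)=\iint e^{\beta\xi}\,\ell_\pm(\xi-\xi')\,F(u)\,G(v)\,d\xi\,d\xi'$$
for distributions $\ell_\pm$ on $\mathbb R$. By (4.4), these grow at most exponentially. By (4.2), there are $s_\pm\in\mathbb R$ with
$$\operatorname{supp}\ell_+\subseteq[s_+,\infty),\qquad\operatorname{supp}\ell_-\subseteq(-\infty,s_-].$$
If $\kappa_+=\kappa_-$, Lemma 3.5(b) allows us to take $s_-<0=s_+$. By Proposition 4.3, $\ell_+\neq0$.

Suppose that compatible two-point functions exist. For $s\in\mathbb R$, Lemma 5.1 applies to
$$\Phi(u)=\exp\Big(-\big(\kappa_+^{-1}\log u\big)^2\Big),\qquad \Psi(v)=\exp\Big(-\big(\kappa_-^{-1}(\log v-i\pi)+s\big)^2\Big),$$
where the arguments of $u$ and $v$ are taken in $[0,\pi]$. Then (5.1) becomes
$$\ell_+*k_++\ell_-*k_-=0, \tag{5.3}$$
with
$$k_+(s)=\int e^{\beta\xi-\xi^2}\operatorname{Im}e^{-(\xi+s-i\pi/\kappa_-)^2}d\xi,\qquad k_-(s)=\int e^{\beta\xi-(\xi+s)^2}\operatorname{Im}e^{-(\xi+i\pi/\kappa_+)^2}d\xi .$$
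By Lemma B.1 this forces $\ell_+=0$, a contradiction. ∎

Our main result follows.

**Theorem 5.3.** *Let $M$ be a Morse spacetime of dimension $m\geq2$. For the Klein–Gordon field with any mass and curvature coupling, the following are equivalent:*

*(i) $M$ admits a Hadamard state.*

*(ii) The Morse function has no saddle.*

*(iii) $M$ is globally hyperbolic.*

*Proof.* Theorem 5.2 shows that (i) implies (ii).

Assume (ii), and let $x,x'\in M$. Future-directed causal curves cannot enter a small sublevel neighborhood of a local minimum of $f$, nor leave a small superlevel neighborhood of a local maximum. So the causal curves from $x$ to $x'$ stay in a compact subset of $M$, and their $h$-lengths are bounded. By the limit curve theorem, $J^+(x)\cap J^-(x')$ is compact. Since $f$ is a time function, (iii) follows.

That (iii) implies (i) is the existence of Hadamard states on globally hyperbolic spacetimes [FNW]. ∎

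## 6 On Sorkin's conjecture

Globally hyperbolic spacetimes are causally continuous [HS]. Theorem 5.3 therefore proves one direction of the conjecture for all Morse spacetimes and refutes the other.

**Corollary 6.1.** *No causally discontinuous Morse spacetime admits a Hadamard state. In every dimension $m\geq4$, there are also causally continuous Morse spacetimes which admit none.*

*Proof.* For the second claim, take a single critical point of index $2$, near which $h$ is Euclidean and $f$ is quadratic with Hessian eigenvalues $\pm1$. This spacetime is causally continuous by [BDGSS] and [GH, Theorem 1]. ∎

In particular, causal continuity does not rescue the index-two transitions proposed for the pair creation of black holes [DS, Do]. If a Hadamard state exists, elementary Morse theory shows that each component of $W$ is a cylinder, a disc or a topological sphere. The only topology changes that remain are the birth and death of a spherical universe.

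**Remark 6.2.** The theorem concerns free scalar fields on the real metrics (1.1), and it interprets "singular" as a failure of the Hadamard condition. We do not determine the strength of this failure. In particular, we do not claim that the renormalized stress tensor diverges at every saddle. The complex metrics of [LS] also lie outside our setting.

## Appendix A: Geometric optics details

This appendix proves Proposition 3.3. We treat the sign $+$ and write $\kappa=\kappa_+$, $\theta=\theta_+$, $\tau=-\log\rho_+$ and $\partial=\partial_\theta$. The argument does not use the signs of $\nu$ or $u_0$, so the other case follows by time reversal.

**The model to second order.** Put $\alpha=\sqrt{1-\zeta^{-1}}$. Property (a) is the eikonal equation
$$H(x,d\varphi):=h^{-1}(d\varphi,df)-\alpha\,|d\varphi|_h\,|df|_h=0 .$$
By (3.3), the function $\varphi_\Pi=u_0\rho_+^{\kappa-1}\rho_-$ on $\Pi$ has gradient $2\rho_+^{\kappa-2}(A-N)x$. Since $|(A-N)x|=\alpha|Ax|$, it solves the model equation $H^0=0$, with characteristic field $Nx$.

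Insert $\varphi_\Pi+\rho_+^{\kappa-2}\sum_iq_iy_i^2$, where the $q_i$ are functions on $\Pi$. Denoting the derivative along the characteristics by a dot, we obtain
$$H^0=\rho_+^{\kappa-2}\sum_i\big(\dot q_i+\delta_i^2-(q_i-a_i+\nu)^2\big)y_i^2+O(|y|^4),\qquad\dot y_i=(a_i-q_i)y_i+O(|y|^3). \tag{A.1}$$
The constants $q_i=a_i-\nu+\delta_i$ thus give a solution $\rho_+^\kappa\phi^*(\theta)$ up to $O(|y|^4)$, with $\phi^*$ a quadratic polynomial. Its characteristics satisfy $d\theta/d\tau=\Lambda\theta+O(|\theta|^2)$, where
$$\Lambda=\mu_+^{-1}\operatorname{diag}(2\delta,\ \delta+\delta_1,\dots,\delta+\delta_{m-2})\ \geq\ \kappa .$$

**The exact phase.** Write $\varphi=e^{-\kappa\tau}\phi$. The characteristics are transverse to the level sets of $\tau$, so the eikonal equation takes the form
$$\partial_\tau\phi=\kappa\phi+\mathcal H(e^{-\tau},\theta,\partial\phi).$$
Here $\mathcal H$ is smooth near $(0,0,\partial\phi^*(0))$ and homogeneous of degree one in its last argument $p$. This point is a fixed point of the autonomous characteristic system for $(e^{-\tau},\theta,p)$. The coordinate $e^{-\tau}$ has eigenvalue $-1$, so it does not vanish identically on the stable manifold. Hence there is a characteristic $(\theta_c(\tau),p_c(\tau))$ of the true metric which converges exponentially to the fixed point.

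At $\tau_0=-\log r_0$, prescribe as initial datum the quadratic polynomial with value $0$ and gradient $p_c$ at $\theta_c$, and with Hessian $\partial^2\phi^*$. Put $X=-\partial_p\mathcal H$ and $\mathsf D=\partial_\tau+X\cdot\partial$. Take $\tau_0$ large in terms of $\varepsilon$. As long as $Y=\partial^2\phi-\partial^2\phi^*$ satisfies $|Y|\leq1$ on $\{|\theta|\leq\varepsilon\}$, we have $\partial\phi=\partial\phi^*(0)+O(\varepsilon)$ there. Differentiating the equation twice gives
$$\mathsf DY=\kappa Y-\Lambda Y-Y\Lambda+O(|Y|^2+\varepsilon).$$
Since $\Lambda\geq\kappa$, it follows that $Y=O(\varepsilon)$. Thus $\partial X=\Lambda+O(\varepsilon)$, and $X$ points outward on $\{|\theta|=\varepsilon\}$. The method of characteristics therefore gives a smooth solution for all $\tau\geq\tau_0$.

For $l\geq3$, differentiating $l$ times gives
$$\mathsf D|\partial^l\phi|\leq(1-\tfrac34l)\,\kappa\,|\partial^l\phi|+C_l,$$
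where $C_l$ depends on bounds for the lower derivatives. By induction, all $\partial^l\phi$ are bounded, uniformly in small $\varepsilon$. Consequently any solution of $\mathsf D\psi=c\,\psi+z$, with $c$ constant, satisfies
$$\mathsf D|\partial^l\psi|\leq\big(c-\tfrac34l\kappa\big)|\partial^l\psi|+|\partial^lz|+C_l\sum_{0<i<l}|\partial^i\psi| . \tag{A.2}$$

Apply this to $\psi=\partial_\tau\phi$, for which $c=\kappa$ and all $\partial^lz$ are $O(e^{-\tau})$. Along $\theta_c$ we have $\phi=0$ and $\partial\phi=p_c$, so $\psi$ and $\partial\psi$ decay exponentially there. Hence $\sup|\partial\psi|\leq2\varepsilon\sup|\partial^2\psi|$ up to an exponentially small term. For small $\varepsilon$, (A.2) with $l=2$ now shows that $\partial^2\psi$ decays exponentially, and so do $\psi$ and $\partial\psi$. Higher $\theta$-derivatives follow by induction, and further $\tau$-derivatives from the equation. So $\varphi$ is a symbol of degree $\kappa$.

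**The leading part.** Let $\phi^0=\lim_{\tau\to\infty}\phi$. The graph of $\partial\phi^0$ consists of model characteristics with $\theta=O(e^{\kappa\tau})$ as $\tau\to-\infty$. The linearization of the model system at the fixed point has the eigenvalues of $\Lambda>0$ and those of $\kappa-\Lambda\leq0$. This graph is therefore the local unstable manifold.

By uniqueness of that manifold, $\varphi^0$ is independent of $\varepsilon$, even in each $y_i$, and equal to $\varphi_\Pi$ on $\Pi$. Moreover $\partial^2\phi^0(0)=\partial^2\phi^*$. The transverse coefficients $q_i$ of $\varphi^0$ solve the Riccati equation from (A.1), and they tend to $a_i-\nu+\delta_i$ along the flow of $N$. This equilibrium is repelling, so they are equal to it. This proves (3.5).

The same solution of the Riccati equation is finite along all of $\Gamma$. Thus $\Gamma$ meets no caustic, and $\varphi^0$ extends along the characteristics near $\Gamma\cap\{f\geq0\}$.

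**The amplitudes.** Let $\mathcal T=2g^{-1}(d\varphi,d\,\cdot)+\Box_g\varphi$. Property (b) follows from the transport equations
$$\mathcal Tb_0=0,\qquad \mathcal Tb_k=-Pb_{k-1}.$$
We can write $\mathcal T=s_1(\mathsf D-s_2)$, where $s_1$ is a symbol of degree $\kappa-4$ with nowhere vanishing leading part and $s_2$ is a symbol of degree $0$. Put $\beta_+=-s_2^0(0)$, $b_0=e^{-\beta_+\tau+\psi_0}$, and $b_k=b_0e^{k\kappa\tau}\psi_k$ for $k\geq1$. The equations become
$$\mathsf D\psi_k=-k\kappa\,\psi_k+z_k .$$
Here $z_0=s_2+\beta_+$, and $z_k$ is a symbol of degree $0$ once $\psi_0,\dots,\psi_{k-1}$ are. We solve these equations with zero data at $\tau_0$.

Inequality (A.2) has a negative coefficient unless $k=l=0$. In that case it suffices to integrate along $\theta_c$, where $z_0$ decays exponentially. Hence all $\partial^l\psi_k$ are bounded. The derivative $\partial_\tau\psi_k$ solves the same equation with an exponentially decaying source. For $k=0$ it also decays along $\theta_c$, because it equals $z_0-X\cdot\partial\psi_0$. By (A.2), $\partial_\tau\psi_k$ decays exponentially with all derivatives, so each $\psi_k$ is a symbol of degree $0$. The leading parts extend along $\Gamma$ by the transport equations of the model. ∎

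## Appendix B: A lemma on entire functions

We use Pólya's theorem [Bo, Chapter 5]. It states that the indicator
$$I(\vartheta)=\limsup_{\varrho\to\infty}\varrho^{-1}\log|B(\varrho e^{i\vartheta})|$$
of a non-zero entire function $B$ of exponential type is the support function of a non-empty compact convex set. In particular, $I$ is continuous and $I(0)+I(\pi)\geq0$. Moreover $|B(z)|\leq C_\epsilon e^{(I(\arg z)+\epsilon)|z|}$ for every $\epsilon>0$.

**Lemma B.1.** *Let $\ell_\pm$ be distributions on $\mathbb R$ such that $\ell_\pm/\cosh(Cs)$ are tempered for some $C$, with $\operatorname{supp}\ell_+\subseteq[s_+,\infty)$ and $\operatorname{supp}\ell_-\subseteq(-\infty,s_-]$. Assume that $\kappa_+<\kappa_-$, or that $s_-<s_+$. If (5.3) holds, then $\ell_+=0$.*

*Proof.* The functions $k_\pm$ and their derivatives have Gaussian decay. So $k=\ell_+*k_+=-\ell_-*k_-$ has Gaussian decay at $-\infty$ by the first expression, and at $+\infty$ by the second. Its Laplace transform $\hat k(z)=\int e^{-zs}k(s)\,ds$ is entire, and so is
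$$B(z)=-\pi^{-1}e^{-(z^2+(z+\beta)^2)/4}\,\hat k(z)=O\big(e^{C|z|^2}\big).$$
Evaluating the Gaussian integrals $\hat k_\pm$ gives
$$B(z)=\begin{cases}\ \ \sin(\pi z/\kappa_-)\,\hat\ell_+(z),&\operatorname{Re}z\geq C,\\ -\sin\big(\pi(z+\beta)/\kappa_+\big)\,\hat\ell_-(z),&\operatorname{Re}z\leq-C.\end{cases}$$
In these half-planes, $|\hat\ell_\pm(z)|\leq C(1+|z|)^Ce^{-s_\pm\operatorname{Re}z}$. The Phragmén–Lindelöf principle in the remaining strip shows that $B$ has exponential type.

Suppose that $B\neq0$. Then $0\leq I(0)+I(\pi)\leq s_--s_+$, so we are in the case $\kappa_+<\kappa_-$. The first formula and the continuity of $I$ give $I(\pm\pi/2)\leq\pi/\kappa_-$. By the second formula, $\hat\ell_-$ then decays exponentially along a vertical line. Thus $\ell_-$ is real analytic. It vanishes on a half-line, so $\ell_-=0$ and $B=0$, a contradiction.

Hence $B=0$, and the first formula gives $\ell_+=0$. ∎
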